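\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathcal]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Hq{{\mathbb H}}
\def\G{{\mathcal G}}
\def\U{{\mathcal U}}
\def\Hil{{\mathcal H}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Twisted $K$-theory, groupoids and completion]{Twisted $K$-theory, groupoids and a criterion for completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groupoids $\G$ whose twisted equivariant $K$-theory satisfies the completion theorem. It holds for all finite $\G$-complexes if and only if $H^*(B\G_x;\Q)$ is a finitely generated module over $H^*(B\G;\Q)$ for every isotropy group $\G_x$. This condition is strictly weaker than Bredon-compatibility, and it can hold when all isotropy groups act trivially on all vector bundles. We also obtain a finite generation theorem, and a criterion in degree two for proper actions of Lie groups.
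\end{abstract}

\maketitle

\section{Introduction}

A completion theorem for the twisted equivariant $K$-theory of groupoid actions was obtained by Cantarero in \cite[Theorem 1.5]{C2}, after the untwisted case in \cite{C1}. It extends the theorems of Atiyah and Segal \cite{AS} and of Lahtinen \cite{La} for compact Lie groups. It applies to finite Lie groupoids $\G$ which are Bredon-compatible, meaning that every equivariant vector bundle on a cell is a summand of one pulled back from the space of objects $G_0$.

The other completion theorems for proper groupoids known to us also rest on a supply of vector bundles. L\"uck and Oliver construct such bundles for discrete groups \cite{LO}, and B\'arcenas and Vel\'asquez prove the twisted theorem in that case \cite{BV}. Arano and Kubota treat proper groupoids with a faithful finite-dimensional representation \cite[Section 5]{AK}. Pardon shows that compact orbispaces with finite isotropy groups always have one \cite{Pa}. When the isotropy groups have positive dimension there may be too few vector bundles, and the completion theorem can fail \cite[Section 5]{LO}.

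In this paper we replace Bredon-compatibility by a necessary and sufficient condition. We use the twisted $K$-theory ${}^PK^*_\G(X)$ defined by all sections of a Fredholm bundle \cite{AS2,FHT}. It agrees with the theory of \cite{C2} under the hypotheses of the completion theorem there. Finite groupoids and finite $\G$-complexes are defined in section 2, and they include those of \cite{C2}.

\begin{defn}
A finite groupoid $\G$ is \emph{rationally compatible} if $H^*(B\G_x;\Q)$ is a finitely generated $H^*(B\G;\Q)$-module for every $x\in G_0$.
\end{defn}

Two families of groupoids are well known to lack vector bundles. The first has infinite monodromy (see \cite{Ph}, \cite[Section 5]{LO} and \cite{JM}). The second consists of gerbes of infinite order (see \cite[Section 2]{To} and \cite{TXL}).

\begin{defn}\label{obs}
An \emph{obstruction} for $\G$ is a finite $\G$-complex $X$ whose action groupoid $\G\rtimes X$ is weakly equivalent to one of the following:
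\begin{enumerate}
\item[(I)] The action groupoid of $T\rtimes_\alpha\Z$ on $\R$, where $T$ is a torus acting trivially, $\Z$ acts by translations and $\alpha\in\Aut(T)$ has infinite order.
\item[(II)] An $S^1$-gerbe with nonzero Dixmier--Douady class over a closed connected oriented $3$-manifold. Here a gerbe is a central $S^1$-extension of the groupoid of an open cover.
\end{enumerate}
\end{defn}

These two families account for every failure of the completion theorem. Let $I_\G\subset K^0_\G(G_0)$ be the ideal of classes of rank zero. Let $X_\G=(X\times_\pi E\G)/\G$ be the Borel construction, and let $X_\G^{(n)}$ be the $n$-skeleton of a CW-model for it.

\begin{thm}\label{main}
For a finite groupoid $\G$ the following are equivalent:
\begin{enumerate}
\item $\G$ is rationally compatible.
\item $\G$ has no obstructions.
\item $R(\G_x)$ is a finitely generated $K^0_\G(G_0)$-module for every $x\in G_0$.
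\item For every finite $\G$-complex $X$ and every $\G$-stable projective bundle $P$ on $X$, the map
\[ \{{}^PK^*_\G(X)/I_\G^{n+1}\,{}^PK^*_\G(X)\}\longrightarrow\{{}^PK^*(X_\G^{(n)})\} \]
is a pro-isomorphism, and so ${}^PK^*_\G(X)^\wedge_{I_\G}\cong{}^PK^*(X_\G)$.
\item The map $K^0_\G(X)^\wedge_{I_\G}\to K^0(X_\G)$ is an isomorphism whenever $X$ is a $0$-cell.
\end{enumerate}
When they hold, $K^0_\G(G_0)$ is a finitely generated ring and the modules ${}^PK^*_\G(X)$ in {\rm (4)} are finitely generated over it.
\end{thm}

Bredon-compatible groupoids, and groupoids with a faithful representation, satisfy (1) because of their Chern classes. Example \ref{sp} is a proper Lie groupoid which satisfies (1) and has neither property. In example \ref{graph} the completion theorem holds although the isotropy groups, which are nontrivial tori, act trivially on every vector bundle. Pardon suggests in the introduction of \cite{Pa} that for compact Lie isotropy, having enough vector bundles should be a cohomological question. The equivalence of (1) and (3) proves the analogous statement for $K$-theory classes.

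For a Lie group $S$ with identity component $S^\circ$, the criterion only involves cohomology in degree two.

\begin{thm}\label{lie}
Suppose that the universal proper space $\underline{E}S$ is a finite $S$-CW-complex. Then $S\rtimes\underline{E}S$ satisfies the conditions of theorem \ref{main} if and only if $H^2(BS';\Q)\to H^2(BS^\circ;\Q)$ is onto for some open subgroup $S'$ of finite index in $S$.
\end{thm}

The main step is to produce classes in $K^0_\G(G_0)$ without any vector bundle on $G_0$. Section 3 shows that, in the absence of obstructions, complexes with a single orbit type do have faithful vector bundles. In section 4 we replace the stratum with the largest isotropy groups by a sphere bundle and argue by induction. The treatment of Euler classes there comes from \cite{AS}, and lemma \ref{alg} is modelled on the pinching of schemes \cite{F}. Section 5 deduces the completion theorem by the usual induction over cells \cite{LO,La,C2} and proves the converse. Section 6 deals with Lie groups.

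We do not treat families of subgroups or $KK$-theory, which appear in \cite{LO} and \cite{AK}. We also make no claim about the extendable theory of \cite{C2} when $\G$ is not Bredon-compatible.

\section{Finite groupoids and twisted $K$-theory}

\noindent Spaces are compactly generated. Vector bundles are complex, finite-dimensional and equivariant, with an invariant metric. A vector bundle is \emph{faithful} if each isotropy group acts faithfully on its fibre. A \emph{finite} module is a finitely generated one.

Recall from \cite{FHT} that $\G$ is a local quotient groupoid if $G_0$ has a countable invariant open cover such that, over each member, $\G$ is weakly equivalent to the action groupoid $G\rtimes W$ of a compact Lie group on a Hausdorff space.

\begin{defn}
Let $\G$ be a local quotient groupoid. An \emph{$n$-cell} is a $\G$-space $C$ with a weak equivalence between $\G\rtimes C$ and $H\rtimes D^n$, where $H$ is a compact Lie group acting trivially. Its boundary is the part corresponding to $S^{n-1}$. A \emph{finite $\G$-complex} is built from the empty space by attaching finitely many cells along their boundaries, in any order of dimensions. We call $\G$ \emph{finite} if $G_0$ is a finite $\G$-complex.
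\end{defn}

The cells of \cite{C1,C2} are modelled on products of discs with finite $G$-CW-complexes. They can therefore be subdivided into cells in our sense.

It is convenient to replace $\G$ by a group, in the spirit of \cite[Appendix A]{FHT} and \cite{Sc}. Let $\U$ be the unitary group of a separable infinite-dimensional Hilbert space, with the strong topology. It is a contractible metrizable group. A finite $\U$-complex is a $\U$-space built from finitely many cells $\U/H\times D^n$, with $H$ a compact Lie subgroup.

\begin{prop}\label{dict}
Let $\G$ be a local quotient groupoid. There is a model for the Borel construction, carrying an action of $\U$, such that $X\mapsto X_\G$ is an equivalence from $\G$-spaces to $\U$-spaces over $B\G=(G_0)_\G$. The groupoids $\G\rtimes X$ and $\U\rtimes X_\G$ are naturally weakly equivalent. Finite $\G$-complexes correspond to finite $\U$-complexes over $B\G$.
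\end{prop}

\begin{proof}
By \cite[Appendix A]{FHT}, a local quotient groupoid has a locally universal Hilbert bundle, unique up to isomorphism. For $G\rtimes W$ it is $W\times\Hil_G$, where $\Hil_G=L^2(G)\otimes\ell^2$. Let $E\to G_0$ be the principal $\U$-bundle of frames of this Hilbert bundle.

Where $\G$ is equivalent to $G\rtimes W$, the $\G$-space $E$ corresponds to $\U\times W$, with $G$ embedded in $\U$ by its action on $\Hil_G$. The map $\U\to\U/G$ is a principal bundle \cite{Gl}. So $E\to E/\G$ is a principal $\G$-bundle, and $E/\G$ is locally of the form $\U\times_GW$. Thus $E$ is a Morita equivalence between $\G$ and $\U\rtimes(E/\G)$. It is also a model for $E\G$, since $\U$ is contractible. Setting $X_\G=(X\times_\pi E)/\G$ gives the first two claims.

Let $C$ be a cell. The pullback of the Hilbert bundle to $C$ is locally of the form $W'\times\Hil_G$, so it is locally universal. By uniqueness it corresponds to $D^n\times\Hil_H$, and hence $C_\G\cong\U/H\times D^n$. Conversely, $\U\rtimes(\U/H\times D^n)$ is weakly equivalent to $H\rtimes D^n$. The last claim follows because an equivalence of categories preserves pushouts.
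\end{proof}

From now on $\G$ is a finite groupoid. In sections 3 and 4, a \emph{complex} is a finite $\U$-complex with a $\U$-map to $B\G$, and $\U_x$ is the isotropy group of a point $x$. The sphere bundle $S(V)$ of a vector bundle on a complex is again a complex. Indeed, over a cell it has the form $(\U\times_HS(W))\times D^n$, and the unit sphere $S(W)$ of a representation is a finite $H$-CW-complex.

We use the twisted $K$-theory of local quotient groupoids of \cite[Section 3]{FHT}. It is a $\Z/2$-graded cohomology theory, invariant under weak equivalence, and a module over the untwisted theory. For actions of compact Lie groups it is the usual theory. In particular ${}^PK^*_\G(X)={}^PK^*_\U(X_\G)$. These groups do not depend on the map to $B\G$, so our homotopies need not lie over $B\G$.

The groups in \cite{C2} use only extendable sections. If $\G$ is Bredon-compatible, forgetting this restriction is an isomorphism on cells by \cite[Corollary 3.12]{C2}. By Mayer--Vietoris it is then an isomorphism on finite $\G$-CW-complexes.

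We need the following facts about compact Lie groups $G\subset H$. Here $I(H)$ is the augmentation ideal of $R(H)$.

\begin{enumerate}
\item[(A)] The ring $R(H)$ is finitely generated, $R(G)$ is finite over $R(H)$, and the radical of $I(H)R(G)$ is $I(G)$ \cite[3.2, 3.3, 3.9]{SG1}.
\item[(B)] The algebra $H^*(BH;\Q)$ is finitely generated and embeds in $H^*(BT;\Q)$ for a maximal torus $T$. It is polynomial if $H$ is connected. The module $H^*(BG;\Q)$ is finite over it. These statements are classical.
\item[(C)] For an $H$-stable projective bundle $P$ on a point, ${}^PK^*_H(pt)$ is finite over $R(H)$, and
\[ \{{}^PK^*_H(pt)/I(H)^{n+1}\,{}^PK^*_H(pt)\}\longrightarrow\{{}^PK^*(BH^{(n)})\} \]
is a pro-isomorphism \cite[Sections 2 and 3]{La}.
\end{enumerate}

\section{Complexes with one orbit type}

\begin{lemma}\label{fib}
Let $G$ be a compact connected Lie group and $BG\to Y\to B$ a fibration with path-connected base. Suppose that $H^*(BG;\Q)$ is finite over $H^*(Y;\Q)$. Then $\pi_1(B)$ acts on $H^*(BG;\Q)$ through a finite group. If it acts trivially, then $H^2(Y;\Q)\to H^2(BG;\Q)$ is onto.
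\end{lemma}

\begin{proof}
Let $A=H^*(BG;\Q)$, which is an evenly graded domain, and let $A'$ be the image of $H^*(Y;\Q)$. Each $a\in A$ is a root of a nonzero polynomial $p\in A'[t]$. Choose $p$ of least degree, so that $p'(a)\neq0$. The group $\pi_1(B)$ fixes $A'$, so it permutes the finitely many roots of $p$. Since $A$ is finitely generated, the first claim follows.

If the action is trivial, the Serre spectral sequence has $E_3=E_2=H^*(B;\Q)\otimes A$. For any linear form $\ell$ on $H^3(B;\Q)$, the map $D=(\ell\otimes1)d_3:A\to A$ is a derivation which vanishes on $A'$. From $0=D(p(a))=p'(a)D(a)$ we get $D=0$. Hence $d_3$ vanishes on $A$, and $H^2(BG;\Q)$ survives.
\end{proof}

\begin{prop}\label{noobs}
A rationally compatible groupoid has no obstructions.
\end{prop}

\begin{proof}
Let $X$ be an obstruction, with isotropy torus $T$. Since $T$ is a subgroup of some $\G_x$, fact (B) shows that $H^*(BT;\Q)$ is finite over $H^*(B\G;\Q)$. So it is finite over $H^*(X_\G;\Q)$.

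In case (I), $X_\G$ fibres over the circle with fibre $BT$. The monodromy is $B\alpha$, which has infinite order on $H^2(BT;\Q)$. In case (II), $X_\G$ is the principal $BS^1$-fibration classified by the Dixmier--Douady class, so a generator of $H^2(BS^1;\Q)$ has nonzero transgression. Both contradict lemma \ref{fib}.
\end{proof}

Recall that the inner automorphisms of a compact Lie group $H$ are open in $\Aut(H)$, so that $\Out(H)$ is discrete.

\begin{lemma}\label{out}
Let $H$ be a compact Lie group and $Z$ the identity component of the centre of $H^\circ$. If every element of a subgroup $\Gamma\subset\Aut(H)$ has finite order on $Z$, then $\Gamma$ has finite image in $\Out(H)$.
\end{lemma}

\begin{proof}
Torsion subgroups of $GL_r(\Z)$ are finite. After passing to a subgroup of finite index, we may therefore assume that $\Gamma$ acts trivially on $Z$. Fix an embedding $\rho:H\to U(n)$.

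Only finitely many $n$-dimensional representations of $H$, up to isomorphism, restrict to $\rho|_Z$. Indeed, $H^\circ$ is generated by $Z$ and a connected semisimple group, which has finitely many irreducible representations of dimension at most $n$. By Frobenius reciprocity, each irreducible representation of $H^\circ$ occurs in finitely many irreducible representations of $H$.

So a subgroup of finite index in $\Gamma$ fixes the isomorphism class of $\rho$. Its elements are conjugations by the normalizer of $\rho(H)$ in $U(n)$. This normalizer is compact, so it has finite image in $\Out(H)$.
\end{proof}

\begin{prop}\label{gerbe}
Suppose that $\G$ has no obstructions. Then every complex $F$ whose isotropy groups are all conjugate has a faithful vector bundle.
\end{prop}

\begin{proof}
Let $H$ be an isotropy group, with normalizer $N$ and centralizer $C$ in $\U$. We may assume that the finite cell complex $B=F/\U$ is connected. Since $F$ maps to $B\G$, it is locally induced from a compact Lie group. By the slice theorem, $F\to B$ is then a fibre bundle with fibre $\U/H$ and structure group $N/H$, acting by right translations. Conjugation defines a continuous homomorphism $N/H\to\Out(H)$ with kernel $CH/H$. Hence we have a monodromy homomorphism $\mu:\pi_1(B)\to\Out(H)$.

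\emph{Step 1. The image of $\mu$ is finite.} Let $\gamma$ be an automorphism of $H$ whose class lies in this image. The pullback of $F$ along a suitable loop is the mapping torus of right translation by some $n\in N$ which induces $\gamma$. This element normalizes the torus $Z$ of lemma \ref{out}. The mapping torus of right translation by $n$ on $\U/Z$ has two cells and maps to $F$, so it is a complex. Its action groupoid is weakly equivalent to that of $Z\rtimes_\gamma\Z$ on $\R$. As there are no obstructions, $\gamma|_Z$ has finite order. Now apply lemma \ref{out}.

Let $B'\to B$ be the finite cover defined by $\ker\mu$. The direct image of a faithful vector bundle on the complex $F\times_BB'$ is a faithful vector bundle on $F$. So we may assume that $\mu$ is trivial.

\emph{Step 2. A cocycle.} We can now choose trivializations over an open cover $\{O_i\}$ of $B$ whose transition functions take values in $CH/H\cong C/Z(H)$. The map $C\to C/Z(H)$ has local sections \cite{Gl}. After refining the cover, the transition functions lift to maps $c_{ij}:O_i\cap O_j\to C$, and
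\[ c_{ij}c_{jk}=c_{ik}z_{ijk} \]
for a continuous \v Cech $2$-cocycle $z$ with values in $Z(H)$. Write $Z(H)\cong T\times\Phi$, with $T$ a torus and $\Phi$ finite. The class of $z$ has components
\[ z_T\in H^3(B;\pi_1T),\qquad z_\Phi\in H^2(B;\Phi). \]

\emph{Step 3. The class of $z$ has finite order.} Otherwise $z_T$ has infinite order. Let $B''$ be the homotopy fibre of $z_\Phi:B\to K(\Phi,2)$. The fibre of $B''\to B$ is $K(\Phi,1)$, so this map is an isomorphism in rational homology. Hence $z_T$ is nonzero on some element of $H_3(B'';\Z)$. Three-dimensional integral homology classes are represented by closed oriented manifolds. So there is a map $M\to B$ from a closed connected oriented $3$-manifold, under which $z_\Phi$ pulls back to zero and $z_T$ does not.

Write the pullback of $z_T$ in $H^3(M;\pi_1T)\cong\pi_1T$ as $k\lambda$, where $k\neq0$ and $\lambda:S^1\to T$ is an injective homomorphism. The pullback of the class of $z$ is then the image under $\lambda$ of $k\in H^3(M;\Z)$. Pull the $c_{ij}$ back to $M$. After refining the cover and multiplying them by a cochain with values in $Z(H)$, we may assume that $z$ takes values in $\lambda(S^1)$.

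Right translations by the $c_{ij}$ now define a bundle over $M$ with fibre $\U/\lambda(S^1)$. It maps to $F$, and a triangulation of $M$ makes it a complex. Its action groupoid is weakly equivalent to the $S^1$-gerbe with class $\pm k$. This is an obstruction, contrary to the hypothesis.

\emph{Step 4. The vector bundle.} Let $W$ be an irreducible representation of $H$, on which $Z(H)$ acts by a character $\chi$. By step 3, the class of $\chi(z)$ in $H^3(B;\Z)$ is torsion. By a theorem of Serre \cite[Th\'eor\`eme 1.6]{Gr}, a torsion class in the third cohomology of a finite complex is the Dixmier--Douady class of a principal $PU(r)$-bundle, for some $r\geq1$. So after refining the cover there are maps $u_{ij}:O_i\cap O_j\to U(r)$ with $u_{ij}u_{jk}=\chi(z_{ijk})u_{ik}$. Glue the bundles $O_i\times(\U\times_H(W\otimes\C^r))$ by the maps
\[ [s,w\otimes v]\longmapsto[sc_{ij},\,w\otimes u_{ij}^{-1}v]. \]
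These are well defined because $c_{ij}$ centralizes $H$. They satisfy the cocycle condition because the factors $\chi(z_{ijk})$ and $\chi(z_{ijk})^{-1}$ cancel. We obtain a vector bundle on $F$ with fibre $W^{\oplus r}$. Take the sum of these bundles over the irreducible summands $W$ of a faithful representation of $H$.
\end{proof}

\section{The finiteness theorem}

\begin{defn}
A subring $A\subset R(H)$ is \emph{large} if $R(H)$ is integral over $A$ and every prime ideal of $R(H)$ containing $A\cap I(H)$ contains $I(H)$. A complex $X$ is \emph{full} if the image of $K^0_\U(X)\to R(\U_x)$ is large for every $x\in X$.
\end{defn}

A subring containing a large subring is large. Our goal is to show that all complexes are full when $\G$ has no obstructions.

\begin{lemma}\label{alg}
Let $W\neq0$ be a representation of $H$ with Euler class $e\in R(H)$, and let $A\subset R(H)$ be a subring. Assume that:
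\begin{enumerate}
\item The image of $A$ in $R(G)$ is large for every isotropy group $G$ of $S(W)$.
\item $eA'\subset A$ for some subring $A'$ over which $R(H)$ is integral.
\end{enumerate}
Then $A$ is large.
\end{lemma}

\begin{proof}
Let $G_1,\ldots,G_k$ represent the conjugacy classes of isotropy groups of $S(W)$, and let $J$ be the kernel of $R(H)\to\prod R(G_i)$. An element of $J$ vanishes on every orbit of $S(W)$. By induction on skeleta it is nilpotent in $K^0_H(S(W))$. The kernel of $R(H)\to K^0_H(S(W))$ is $eR(H)$ by the Gysin sequence. Thus every element of $J$ has a power in $eR(H)$.

Let $b\in R(H)$. By (1) there is a monic $p\in A[t]$ with $p(b)\in J$. Then $p(b)^n=er$ for some $n\geq1$ and $r\in R(H)$. Choose an equation $r^d+a_1r^{d-1}+\cdots+a_d=0$ with $a_i\in A'$. Multiplying by $e^d$ gives
\[ (er)^d+ea_1(er)^{d-1}+\cdots+e^da_d=0. \]
By (2) we have $e\in A$ and $ea_i\in A$, so these coefficients lie in $A$. Hence $er$ is integral over $A$, and so is $b$.

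Now let $\mathfrak p$ be a prime containing $A\cap I(H)$. Since $W\neq0$, we have $e\in A\cap I(H)$, and therefore $J\subset\mathfrak p$. So $\mathfrak p$ contains the kernel of $R(H)\to R(G_i)$ for some $i$. By (A) and lying over, $\mathfrak p$ is the preimage of a prime $\mathfrak q$ of $R(G_i)$. This prime contains all elements of rank zero in the image of $A$, so it contains $I(G_i)$ by (1). Hence $\mathfrak p\supset I(H)$.
\end{proof}

\begin{lemma}\label{gysin}
Let $F$ be a complex with a faithful vector bundle. Then $R(\U_x)$ is finite over $K^0_\U(F)$ for all $x\in F$. Moreover, for every vector bundle $V$ on $F$ there is an $m\geq1$ such that every class in $K^0_\U(S(V^{\oplus m}))$ restricts on $S(V)$ to a class pulled back from $F$.
\end{lemma}

\begin{proof}
Adding trivial summands, we may assume that the faithful bundle has constant rank $n$. The quotient of its frame bundle by $\U$ is a compact $U(n)$-space $Q$ with finitely many cells, and $\U\rtimes F$ is weakly equivalent to $U(n)\rtimes Q$. So we are in the classical setting of \cite{SG2}. By (A), both $R(\U_x)$ and $K^*_\U(F)$ are finite over the Noetherian ring $R(U(n))$.

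Let $e$ be the Euler class of $V$. Choose $m$ such that multiplication by $e^m$ and multiplication by $e^{m-1}$ have the same kernel on $K^1_\U(F)$. For $k\geq1$ we have Gysin sequences
\[ K^0_\U(F)\longrightarrow K^0_\U(S(V^{\oplus k}))\xrightarrow{\ \delta_k\ }K^1_\U(F)\xrightarrow{\ e^k\ }K^1_\U(F). \]
The Thom class of $V^{\oplus m}$ restricts on the first summand to $e^{m-1}$ times the Thom class of $V$. Hence $\delta_1(a|_{S(V)})=e^{m-1}\delta_m(a)$. This is zero because $e^m\delta_m(a)=0$.
\end{proof}

For a compact Lie group put $c(H)=(\dim H,|\pi_0H|)$. These pairs are well ordered lexicographically, and $c(G)<c(H)$ if $G$ is a proper closed subgroup of $H$. For a nonempty complex $X$, let $c(X)$ be the largest value of $c(\U_x)$.

The \emph{top stratum} $F\subset X$ is the set of points where this value is attained. Attaching maps can only enlarge isotropy groups. So a cell in $F$ is attached only to cells in $F$ of the same orbit type. Thus $F$ is a finite disjoint union of complexes with one orbit type, and $X$ is obtained from $F$ by attaching the remaining cells.

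\begin{lemma}\label{blow}
Let $X$ be a complex with some nontrivial isotropy group, whose top stratum $F$ has a faithful vector bundle. Then there are a vector bundle $V$ on $F$, a complex $Y$ obtained from $S(V)$ by attaching cells, and a map $f:Y\to X$ extending the projection $S(V)\to F$, such that:
\begin{enumerate}
\item For $x\in F$, the fibre $V_x$ is nonzero and $V_x^{\U_x}=0$.
\item $c(Y)<c(X)$.
\item $f^*:K^*_\U(X,F)\to K^*_\U(Y,S(V))$ is an isomorphism.
\item Every point of $X\setminus F$ is the image of a point of $Y$ with the same isotropy group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a faithful vector bundle on $F$. For $j\geq1$ consider
\[ \bigoplus_{0\leq a,b\leq j}\bigl(E^{\otimes a}\otimes\bar E^{\otimes b}\bigr)^{\oplus j}. \]
The vectors fixed by the isotropy groups form a subbundle, since $F$ is locally the product of an orbit and a trivial $\U$-space. Let $V_j$ be its orthogonal complement. Then $V_j\subset V_{j+1}$, and each $V_j$ satisfies (1). Since $E_x$ is faithful, every nontrivial irreducible representation of $\U_x$ occurs in $(V_j)_x$ with multiplicity tending to infinity. Put $Y_0=\operatorname{colim}_jS(V_j)$.

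Call a compact Lie subgroup $G\subset\U$ \emph{small} if $c(G)<c(X)$. If $G$ is small and $x\in F^G$, then $G$ is a proper subgroup of $\U_x$. By the Peter--Weyl theorem, $G$ fixes a nonzero vector in some nontrivial irreducible representation of $\U_x$. So the maps $S(V_j)^G\to F^G$ are sphere bundles whose fibre dimensions tend to infinity over each path component. It follows that $Y_0^G\to F^G$ is a weak homotopy equivalence for all small $G$.

Write $F=X_0\subset X_1\subset\cdots\subset X_r=X$, where $X_k$ is obtained from $X_{k-1}$ by attaching a cell $\U/G_k\times D^{n_k}$ along a map $\phi_k$. Each $G_k$ is small. We construct compatible $\U$-maps $f_k:Y_k\to X_k$ which are weak homotopy equivalences on $G$-fixed points for all small $G$. The projection $f_0$ has this property.

Suppose that $f_{k-1}$ is given. The map $\phi_k$ corresponds to a map $S^{n_k-1}\to X_{k-1}^{G_k}$, which lifts up to homotopy to $Y_{k-1}^{G_k}$. So $\phi_k$ is $\U$-homotopic to $f_{k-1}\psi_k$ for some $\U$-map $\psi_k$. Let $Y_k$ be the result of attaching $\U/G_k\times D^{n_k}$ to $Y_{k-1}$ along $\psi_k$. On this cell, define $f_k$ by the characteristic map of the cell of $X_k$ on the disc of half the radius, and by the homotopy on the remaining collar.

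Fixed points commute with these attachments, so the gluing lemma shows that $f_k$ has the required property. By excision and homotopy invariance, it also induces an isomorphism $K^*_\U(X_k,X_{k-1})\to K^*_\U(\U/G_k\times(D^{n_k},S^{n_k-1}))$ onto the relative group of the new cell.

Each $\psi_k$ is determined by a map from a compact sphere. So for $j$ large enough, all $r$ cells are attached to the union of $S(V_j)$ and the earlier cells. Let $V=V_j$, let $Y\subset Y_r$ be the union of $S(V)$ and the $r$ cells, and let $f=f_r|_Y$. Properties (2) and (4) hold by construction. Property (3) follows from the five lemma, one cell at a time.
\end{proof}

\begin{thm}\label{full}
If $\G$ has no obstructions, then every complex is full.
\end{thm}

\begin{proof}
We use induction on $c(X)$, over all complexes $X$ at once. There is nothing to prove if all isotropy groups are trivial. Otherwise, the top stratum $F$ has a faithful vector bundle by proposition \ref{gerbe}. Take $V$, $Y$ and $f$ from lemma \ref{blow}. Property (3) gives an exact sequence
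\begin{equation}\label{mv}
K^0_\U(X)\longrightarrow K^0_\U(Y)\oplus K^0_\U(F)\longrightarrow K^0_\U(S(V)),
\end{equation}
in which the second map is the difference of the two pullbacks. Take $m$ from lemma \ref{gysin} and put
\[ Y'=S(V^{\oplus m})\cup_{S(V)}Y. \]
This space is obtained from $S(V^{\oplus m})$ by attaching finitely many cells, and it maps to $X$. So it is a complex. Properties (1) and (2) give $c(Y')<c(X)$. By induction, $Y'$ is full.

Let $a\in K^0_\U(Y')$. By the choice of $m$, the class $a|_{S(V)}$ is pulled back from $F$. By \eqref{mv}, $a|_Y$ lies in the image of $f^*$. Since $Y'$ is full, we conclude that
\begin{equation}\label{star}
\text{the image of }K^0_\U(X)\xrightarrow{\ f^*\ }K^0_\U(Y)\longrightarrow R(\U_y)\text{ is large for all }y\in Y.
\end{equation}
By property (4), this settles the points of $X\setminus F$.

Let $x\in F$ and $H=\U_x$. Let $A$ and $A'$ be the images of $K^0_\U(X)$ and $K^0_\U(F)$ in $R(H)$. We apply lemma \ref{alg} with $W=V_x$. Its first hypothesis is \eqref{star} for the points $y\in S(V_x)$. For the second, $R(H)$ is integral over $A'$ by lemma \ref{gysin}. The Euler class $e(V)$ vanishes on $S(V)$. So for every $b\in K^0_\U(F)$, the pair $(0,e(V)b)$ comes from $K^0_\U(X)$ by \eqref{mv}. Hence $e(V_x)A'\subset A$, and $A$ is large.
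\end{proof}

\begin{cor}\label{fg}
Suppose that $\G$ has no obstructions, and let $R=K^0_\G(G_0)$.
\begin{enumerate}
\item For every closed subgroup $H$ of an isotropy group $\G_x$, the module $R(H)$ is finite over $R$ and the radical of $I_\G R(H)$ is $I(H)$.
\item $R$ is a finitely generated ring, and ${}^PK^*_\G(X)$ is finite over $R$ for all finite $\G$-complexes $X$ and all $P$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply theorem \ref{full} to the complex $B\G$. It shows that the image $A$ of $R$ in $R(\G_x)$ is large. The image of $I_\G$ is $A\cap I(\G_x)$, since we can subtract from any class its locally constant rank. Now (1) follows from (A).

By homotopy invariance, the map $R\to R(\G_x)$ depends up to isomorphism only on the open cell containing $x$. There are finitely many cells, and each $R(\G_x)$ is a finitely generated ring. So there is a finitely generated subring $R_0\subset R$ over which every $R(\G_x)$ is finite. The same then holds for every $R(H)$ in (1).

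The relative twisted $K$-theory of a cell of $X$ with isotropy group $H$ is a shift of ${}^PK^*_H(pt)$. It is finite over $R_0$ by (C). As $R_0$ is Noetherian, induction over the cells shows that ${}^PK^*_\G(X)$ is finite over $R_0$. In particular $R$ is finite over $R_0$, which proves (2).
\end{proof}

\section{The completion theorem}

\noindent Let $X$ be a finite $\G$-complex. By proposition \ref{dict}, $X_\G$ is built from finitely many pieces $BH\times D^d$, so it has a CW-model with finite skeleta. A product of $n+1$ classes of rank zero vanishes on an $n$-dimensional CW-complex. Thus we have a map of pro-modules
\begin{equation}\label{pro}
\{{}^PK^*_\G(X)/I_\G^{n+1}\,{}^PK^*_\G(X)\}\longrightarrow\{{}^PK^*(X_\G^{(n)})\},
\end{equation}
and similarly for pairs. By cellular approximation, it is independent of the model up to pro-isomorphism. If \eqref{pro} is a pro-isomorphism, its target is Mittag-Leffler. The Milnor sequence then gives
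\[ {}^PK^*_\G(X)^\wedge_{I_\G}\cong{}^PK^*(X_\G)={}^{P\times_\pi E\G}K^*_\G(X\times_\pi E\G). \]

\begin{prop}\label{suff}
If $\G$ has no obstructions, then \eqref{pro} is a pro-isomorphism for all finite $\G$-complexes $X$ and all $P$.
\end{prop}

\begin{proof}
We use induction on the number of cells. Let $X$ be obtained from $X'$ by attaching a $d$-cell with isotropy group $H$. Choose the model for $X_\G$ by attaching $BH\times D^d$ to the model for $X'_\G$ along a cellular map. Then $X_\G^{(n)}$ is obtained from $(X'_\G)^{(n)}$ by attaching $BH^{(n-d)}\times D^d$. Up to a shift of degree, the map \eqref{pro} for the pair $(X,X')$ is therefore
\[ \{{}^PK^*_H(pt)/I_\G^{n+1}\,{}^PK^*_H(pt)\}\longrightarrow\{{}^PK^*(BH^{(n-d)})\}. \]
By corollary \ref{fg}(1), the ideals $I_\G R(H)$ and $I(H)$ define the same adic topology. So this map is a pro-isomorphism by (C).

By corollary \ref{fg}(2), the long exact sequence of $(X,X')$ consists of finite modules over a Noetherian ring. By the Artin--Rees lemma, it remains pro-exact after applying $M\mapsto\{M/I_\G^{n+1}M\}$ (compare \cite[Lemma 4.1]{LO}). It maps to the long exact sequences of the pairs of skeleta. The five lemma for pro-modules completes the induction.
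\end{proof}

\begin{prop}\label{nec}
Suppose that $R(T)/I_\G R(T)$ is a finitely generated abelian group whenever $T$ is a maximal torus of an isotropy group $\G_x$. Then $\G$ is rationally compatible.
\end{prop}

\begin{proof}
Write $R(T)=\Z[z_1^{\pm1},\ldots,z_r^{\pm1}]$ and $H^*(BT;\Q)=\Q[t_1,\ldots,t_r]$, where the Chern character of $z_i$ is $\exp(t_i)$. Let $\mathfrak a$ be the homogeneous ideal generated by the image of $H^{>0}(B\G;\Q)$. By naturality, all homogeneous components of the Chern character of an element of $I_\G R(T)$ lie in $\mathfrak a$.

By hypothesis, there is a monic $p\in\Z[t]$ with $p(z_i)\in I_\G R(T)$. The power series $p(\exp(t_i))$ is nonzero, and its lowest term shows that $\mathfrak a$ contains a power of $t_i$. So $H^*(BT;\Q)/\mathfrak a$ is finite-dimensional. By induction on degree, homogeneous lifts of a basis generate $H^*(BT;\Q)$ over $H^*(B\G;\Q)$. The subalgebra $H^*(B\G_x;\Q)$ is then integral over the image of $H^*(B\G;\Q)$. It is a finitely generated algebra by (B), hence a finite module.
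\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Proposition \ref{noobs} shows that (1) implies (2). By corollary \ref{fg} and proposition \ref{suff}, (2) implies (3), (4) and the last sentence of the theorem. Clearly (4) implies (5). It remains to show that each of (3) and (5) implies the hypothesis of proposition \ref{nec}. Let $T$ be a maximal torus of $\G_x$, and put $J=I_\G R(T)$ and $D=R(T)/J$.

Assume (3). By (A), $D$ is finite over $K^0_\G(G_0)/I_\G$, which is a finitely generated abelian group. Hence so is $D$.

Assume (5), and let $X$ be the $0$-cell corresponding to $\U/T\to B\G$. By \cite{AS}, the hypothesis says that $R(T)^\wedge_J\to R(T)^\wedge_{I(T)}$ is an isomorphism. Reducing modulo $J$, we see that $D$ is $I(T)$-adically complete. So $I(T)D$ lies in the Jacobson radical of $D$. This radical is nilpotent, because $D$ is a finitely generated ring. Thus $D$ is a quotient of some $R(T)/I(T)^n$, which is a finitely generated abelian group.
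\end{proof}

\begin{cor}
Suppose that for each $x\in G_0$ there is a vector bundle on $G_0$ whose fibre at $x$ is a faithful representation of $\G_x$. Then $\G$ satisfies the conditions of theorem \ref{main}. In particular, this holds if $\G$ is Bredon-compatible.
\end{cor}

\begin{proof}
By (B), applied to $\G_x\subset U(n)$, the ring $H^*(B\G_x;\Q)$ is finite over the subalgebra generated by the Chern classes of the bundle.
\end{proof}

The next example shows that theorem \ref{main} covers more Lie groupoids than this corollary.

\begin{example}\label{sp}
Let $G=Sp(2)\times Sp(1)$ act on $\Hq^2$ by $(A,w)v=Avw^{-1}$. The action on the unit sphere is transitive. Its isotropy group is $H=Sp(1)\times Sp(1)$, embedded by $(p,q)\mapsto(\operatorname{diag}(p,q),q)$. So $G\rtimes(\Hq^2\setminus0)$ is weakly equivalent to $H\rtimes(0,\infty)$, with trivial action. Glue two copies of $G\rtimes\Hq^2$ along these open parts by $(p,q,r)\mapsto(q,p,1/r)$. The result is a proper Lie groupoid $\G$ whose orbit space is a closed interval. It has two $0$-cells with isotropy group $G$ and one $1$-cell with isotropy group $H$.

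Write $H^*(BH;\Q)=\Q[t_1^2,t_2^2]$. The generators of $H^4(BG;\Q)$ restrict to $t_1^2+t_2^2$ and $t_2^2$, so restriction from $G$ to $H$ is onto. By Mayer--Vietoris, $H^*(B\G;\Q)$ surjects onto each copy of $H^*(BG;\Q)$. Hence $\G$ is rationally compatible.

Now take any vector bundle on $G_0$. At the two $0$-cells, the sums of the squares of its weights have the form $a_\pm(t_1^2+t_2^2)+b_\pm t_3^2$, with $a_\pm,b_\pm\geq0$. Restricting to $H$ gives
\[ a_+t_1^2+(a_++b_+)t_2^2=(a_-+b_-)t_1^2+a_-t_2^2. \]
Therefore $b_++b_-=0$, and so $b_+=b_-=0$. Thus the factor $Sp(1)$ of $G$ acts trivially on the fibre of every vector bundle. The groupoid $\G$ is not Bredon-compatible and has no faithful representation.
\end{example}

\section{Proper actions}

\noindent In this section $S$ is a Lie group, possibly with infinitely many components, and $L$ is a finite proper $S$-CW-complex. By the slice theorem, $\G=S\rtimes L$ is a finite groupoid. Every finite $S$-CW-complex $X$ with an $S$-map to $L$ is a finite $\G$-complex, with $X_\G\simeq ES\times_SX$. If $L=\underline{E}S$, this applies to all finite proper $S$-CW-complexes. Theorem \ref{lie} follows from the next result and theorem \ref{main}.

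\begin{thm}
Consider the following condition:
\begin{enumerate}
\item[$(*)$] The map $H^2(BS';\Q)\to H^2(BS^\circ;\Q)$ is onto for some open subgroup $S'\subset S$ of finite index.
\end{enumerate}
If $(*)$ holds, then $S\rtimes L$ is rationally compatible for every finite proper $S$-CW-complex $L$. Conversely, if $\underline{E}S$ is finite and $S\rtimes\underline{E}S$ is rationally compatible, then $(*)$ holds.
\end{thm}

\begin{proof}
Let $G$ be a maximal compact subgroup of $S^\circ$ and $T$ a maximal torus of $G$. Then $BG\simeq BS^\circ$, and every torus in $S$ is conjugate to a subtorus of $T$.

Assume $(*)$. Shrinking $S'$, we may take it to be normal. The space $H^2(BT;\Q)$ is spanned by the image of $H^2(BG;\Q)$ and the roots of $G$. The former classes come from $BS'$. The roots are weights of the complexified adjoint representation of $S$. So they are zeros of a monic polynomial whose coefficients are, up to sign, the Chern classes of that representation. Hence $H^*(BT;\Q)$ is integral over $H^{\rm even}(BS';\Q)$. This ring is in turn integral over its invariants under the finite group $S/S'$. By transfer, the invariants are $H^{\rm even}(BS;\Q)$.

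Let $H\subset S$ be compact. After conjugation, a maximal torus $T'$ of $H$ lies in $T$. Then $H^*(BT';\Q)$ is a quotient of $H^*(BT;\Q)$. By (B), $H^*(BH;\Q)$ is integral, and hence finite, over the image of $H^*(BS;\Q)$. If $H$ is an isotropy group of $L$, the map $BH\to BS$ factors through $ES\times_SL$. This proves the first claim.

For the converse, we have $B\G\simeq BS$, and $G$ fixes a point of $\underline{E}S$. By (B), $H^*(BS^\circ;\Q)$ is finite over $H^*(BS;\Q)$. Apply lemma \ref{fib} to $BS^\circ\to BS\to B\pi_0S$. It shows that the kernel $S'$ of the action of $S$ on $H^*(BS^\circ;\Q)$ has finite index. A second application, to $BS^\circ\to BS'\to B\pi_0S'$, gives $(*)$.
\end{proof}

\begin{example}
Since $H^2(BS^\circ;\Q)=\operatorname{Hom}(\pi_1S^\circ,\Q)$, condition $(*)$ holds whenever $\pi_1S^\circ$ is finite. For discrete groups we recover the completion theorem of \cite{BV}.

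It also holds whenever $S^\circ$ is semisimple, with no assumption on $\pi_0S$ or on linearity. In this case the adjoint representation maps an open subgroup $S'$ of finite index to $S^\circ/Z(S^\circ)$, and the covering $S^\circ\to S^\circ/Z(S^\circ)$ is injective on fundamental groups.
\end{example}

\begin{example}
Let $\Gamma$ be a discrete group with finite $\underline{E}\Gamma$, acting on a torus $T$. Put $S=T\rtimes\Gamma$, so that $\underline{E}S=\underline{E}\Gamma$. Condition $(*)$ forces a subgroup of finite index to act trivially on $T$. Conversely, such a subgroup $\Gamma'$ gives $(*)$ with $S'=T\times\Gamma'$. So the completion theorem holds for all finite proper $S$-CW-complexes exactly when $\Gamma$ acts through a finite group.
\end{example}

\begin{example}
Finite monodromy is not enough in general. Let $\Gamma=\Z^3$ and let $a\in H^1(\Gamma;\Z)$ be the first coordinate. Let $\Gamma$ act on $\R^2$ by $\gamma(\theta,r)=(\theta+a(\gamma)r,r)$, and put $S^\circ=\R^2/(\Z\times0)$. For the sequence $0\to\R\to\R^2\to\R\to0$, the connecting map $H^2(\Gamma;\R)\to H^3(\Gamma;\R)$ is the product with $\pm a$, which is onto. So a generator $u$ of $H^3(\Gamma;\Z)$ maps to zero in $H^3(\Gamma;\R^2)$. It is therefore the Bockstein of a class in $H^2(\Gamma;S^\circ)$. Let $S$ be the corresponding extension of $\Gamma$ by $S^\circ$.

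The circle in $S^\circ$ is central in $S$ and contains all compact subgroups. So $\underline{E}S=E(S/S^1)$, which has a finite model because $B(S/S^1)\simeq B\Gamma$. The group $\Gamma$ acts trivially on $H^*(BS^\circ;\Q)$. But the generator of $H^2(BS^\circ;\Z)$ transgresses to $\pm u$, which is rationally nonzero on every subgroup of finite index. Hence $(*)$ fails, and so does the completion theorem for some orbit of $S$.
\end{example}

\begin{example}\label{graph}
A particular $L$ can be rationally compatible even if its vector bundles do not detect the isotropy groups at all. Let $T=S^1\times S^1$, with cocharacters $\lambda_0=(1,0)$, $\lambda_1=(0,1)$ and $\lambda_2=(1,3)$. Let the free group $\Gamma$ on $g_1,g_2$ act on $T$ so that $g_i\lambda_0=\lambda_i$. Put $S=T\rtimes\Gamma$ and $C=\lambda_0(S^1)$. Let $L$ have one $0$-cell $S/T$ and two $1$-cells $S/C\times[0,1]$. Attach the two ends of the $i$-th cell by $sC\mapsto sT$ and $sC\mapsto sg_i^{-1}T$.

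Regard $H^*(BT;\Q)=\Q[x,y]$ as a ring of functions on the cocharacters. By Mayer--Vietoris, a homogeneous polynomial extends to $ES\times_SL$ if it has the same value at $\lambda_0$, $\lambda_1$ and $\lambda_2$. This is true of
\[ x^2-3xy+y^2\qquad\text{and}\qquad xy(3x-y). \]
These polynomials have no common zero in $\C^2$ except the origin. So $\Q[x,y]$ is finite over the algebra they generate, and $S\rtimes L$ is rationally compatible.

Now let $(m_j,n_j)$ be the weights of $T$ on the fibre of an $S$-vector bundle on $L$. Because of the two $1$-cells, the multisets $\{m_j\}$, $\{n_j\}$ and $\{m_j+3n_j\}$ coincide. Let $d$ be their largest absolute value, and choose $j$ with $|n_j|=d$. Then $d\geq|m_j+3n_j|\geq2d$, so $d=0$.

Thus all isotropy groups act trivially on all $S$-vector bundles on $L$. Nevertheless, theorem \ref{main} shows that $R(T)$ is finite over $K^0_S(L)$, and that the twisted completion theorem holds for every finite $S$-CW-complex over $L$.
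\end{example}

\end{document}
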